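\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,width=150mm,top=25mm,bottom=25mm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{parskip}
\usepackage{titlesec}
\titleformat{\section}{\centering}{\thesection}{1em}{\MakeUppercase}
\usepackage[colorlinks,linkcolor=blue,citecolor=black,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Law}{\mathcal{L}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\gen}{\operatorname{gen}}
\newcommand{\one}{\mathbf{1}}

\title{A short proof of the weak local limit theorem for preferential attachment trees with additive fitness}
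\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Lo's quantitative weak local limit theorem for preferential attachment trees with additive fitness. We compare the descendants of a single vertex with a branching process, and recover the neighbourhood of a uniform vertex by counting. No urn representation, graph exploration or limit theorem for branching processes is used. The proof needs finite variance in place of bounded fitness, and improves the total variation bound from $(\log\log n)^{-\chi}$ to $n^{-\chi/6}$, where $\chi=\mu/(\mu+1)$ and $\mu$ is the mean fitness. The limit tree in the original preprint needs one correction: the fitness of the ancestors of the root must be size-biased. We show that without this correction the statement fails for every non-constant fitness.
\end{abstract}

\section{Introduction}\label{sintro}
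In the preferential attachment graphs of Barab\'asi and Albert \cite{BA}, vertices arrive one at a time and favour neighbours that are already well connected. Erg\"un and Rodgers \cite{ER} proposed a variant in which each vertex is also born with a random \emph{fitness}, which is added to its degree. For trees with bounded fitness, the main theorem of Lo \cite[Theorem 1.5]{Lo} describes the weak local limit as a version of the P\'olya point tree of Berger, Borgs, Chayes and Saberi \cite{BBCS}, and gives a rate of convergence in total variation. Its proof is a long vertex-by-vertex coupling, built on P\'olya urn representations of the tree conditioned on the part explored so far.

The purpose of this article is to give a short and elementary proof, which also yields a better rate under a weaker assumption. The proof shows that one distribution in Lo's limit tree has to be changed. We prove the corrected theorem, and determine exactly when the uncorrected one holds. Numbered references to \cite{Lo} are to the preprint of March 2021, and we make no claim about the formulation in the journal version.

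\textbf{The model.} Fix a number $X_1>-1$, and let $X_2,X_3,\dots$ be independent with a common law $\pi$ on $(0,\infty)$ of finite mean $\mu$. The tree $G_2$ consists of an edge directed from vertex $2$ to vertex $1$. For $m\ge2$, the \emph{weight} of vertex $k$ in $G_m$ is $W_{k,m}+X_k>0$, where $W_{k,m}$ is its in-degree. Given $G_m$ and the fitness sequence, we form $G_{m+1}$ by directing an edge from a new vertex $m+1$ to vertex $k\le m$ with probability
\begin{equation}\label{rule}
 \frac{W_{k,m}+X_k}{S_m},\qquad S_m:=m-1+\sum_{j=1}^m X_j .
\end{equation}
The law of $G_n$ is denoted by $\mathrm{PA}(\pi)_n$. We regard every edge as pointing from a \emph{child} to its \emph{parent}, and speak of ancestors and descendants accordingly.

\subsection{Weak local limit}
For a tree $G$ and a vertex $v$, let $B_r(G,v)$ be the subtree spanned by the vertices within $r$ edges of $v$, rooted at $v$ and taken up to isomorphism. Distances ignore the directions of the edges, but we keep the directions as part of $B_r(G,v)$. Forgetting them, as in \cite{Lo}, can only decrease the total variation distances below.

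Let $k_0$ be uniform on $\{1,\dots,n\}$ and independent of $G_n$. Following \cite{BS}, a random rooted tree $(G,o)$ is the \emph{weak local limit} of $(G_n,k_0)$ if $B_r(G_n,k_0)$ converges in distribution to $B_r(G,o)$ for every $r$. These neighbourhoods take values in a countable set, and for laws on that set we have
\begin{equation}\label{tv}
 \dtv(\nu_1,\nu_2):=\sup_A|\nu_1(A)-\nu_2(A)|=\sup_A\,\bigl(\nu_2(A)-\nu_1(A)\bigr),
\end{equation}
where the second equality follows by taking complements.

\subsection{Statement of result}
Throughout, we write
\[
 \lambda:=\mu+1,\qquad \chi:=\frac{\mu}{\lambda},\qquad \pi^*(dx):=\frac{x}{\mu}\,\pi(dx).
\]

\begin{defn}[$\pi$-P\'olya point tree]\label{ppt}
Each vertex $v$ of the tree $(\T,0)$ has an \emph{age} $a_v\in(0,1]$, and each vertex other than the root $0$ is of type L or R. The root has age $U^\chi$, where $U\sim\mathrm U[0,1]$. Once $v$ and $a_v$ are known, we proceed as follows, using fresh randomness.
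\begin{enumerate}
\item If $v$ is the root or of type R, draw $X_v\sim\pi$ and then $Z_v\sim\mathrm{Gamma}(X_v,1)$. If $v$ is of type L, draw $X_v\sim\pi^*$ and then $Z_v\sim\mathrm{Gamma}(X_v+1,1)$.
\item Give $v$ new children of type R, whose ages form a Poisson process on $(a_v,1]$ with intensity
\begin{equation}\label{intensity}
 \frac{Z_v}{\mu a_v^{1/\mu}}\,y^{1/\mu-1}\,dy .
\end{equation}
\item If $v$ is the root or of type L, give it a parent of type L, with age uniform on $(0,a_v)$.
\end{enumerate}
\end{defn}

\begin{thm}\label{main}
Suppose that $\E X_2^2\le\kappa^2$, as is the case when $\pi$ is supported on $(0,\kappa]$. For every $r\ge1$ there is a constant $C=C(X_1,\mu,r,\kappa)$ such that, for all $n\ge2$ and $G_n\sim\mathrm{PA}(\pi)_n$,
\[
 \dtv\bigl(\Law(B_r(G_n,k_0)),\Law(B_r(\T,0))\bigr)\le Cn^{-\chi/6}.
\]
In particular, the distance is at most $C(\log\log n)^{-\chi}$ for $n\geq3$, and $(\T,0)$ is the weak local limit of $(G_n,k_0)$.
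\end{thm}

Let $\T'$ be the tree of \cite[Definition 1.3]{Lo}. It differs from $\T$ only in that type L vertices draw their fitness from $\pi$ instead of $\pi^*$.

\begin{prop}\label{bias}
If $r=1$ or $\pi$ is a point mass, then $B_r(\T',0)$ and $B_r(\T,0)$ have the same law. In all other cases their laws differ, even when directions are forgotten.
\end{prop}

Thus \cite[Theorem 1.5]{Lo}, read literally, is contained in Theorem \ref{main} in the first case, and is false in the second.

\begin{remark}
A vertex of higher fitness has more children, so it is more likely to be the parent of $k_0$. In \cite{Lo} this bias is present in the intermediate tree, where the label of a type L vertex is chosen with a probability that depends on its fitness. It is lost in the last step, when that tree is identified with $\T'$.
\end{remark}

\begin{remark}\label{meanonly}
We do not claim that the exponent $\chi/6$ is optimal. If no rate is wanted, the assumption $\mu<\infty$ is enough; see Section \ref{pfmean}.
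\end{remark}

\subsection{An application of Theorem \ref{main} to degree statistics}
Let $v_0=0$, and let $v_1,v_2,\dots$ be the successive ancestors of the root in $\T$, that is, the type L vertices. By \eqref{intensity}, given the ages and gamma variables of these vertices, their numbers of type R children are independent variables
\[
 \tau_q\sim\mathrm{Po}\bigl(Z_{v_q}(a_{v_q}^{-1/\mu}-1)\bigr),\qquad q\ge0.
\]
Let $D_n$ list the degrees in $G_n$ of $k_0$ and its first $r$ ancestors, with the entry $-1$ for an ancestor that does not exist. As $D_n$ is a function of $B_{r+1}(G_n,k_0)$, the following is immediate.

\begin{cor}
If $\E X_2^2\le\kappa^2$ and $r\ge0$, there is a constant $C=C(X_1,\mu,r,\kappa)$ such that
\[
 \dtv\bigl(\Law(D_n),\Law(\tau_0+1,\tau_1+2,\dots,\tau_r+2)\bigr)\le Cn^{-\chi/6}.
\]
\end{cor}

The case $r=0$ gives a polynomial rate as in \cite[Theorem 1.8]{Lo}, where more than four moments are assumed. The case $r\ge1$ corrects and sharpens \cite[Theorem 1.11]{Lo}.

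\subsection{Idea of proof of Theorem \ref{main}}
The $r$-neighbourhood of a vertex lies within the family formed by its $r$-th ancestor and the descendants of that ancestor. So we can count neighbourhoods of a given shape by going through the possible ancestors $k$ and looking only at their descendants. This removes all conditioning. In continuous time the family of $k$ is exactly a branching process, and the only approximation is to replace the time for which it has run by about $\lambda^{-1}\log(n/k)$. The same count, carried out in the branching process, produces the $\pi$-P\'olya point tree. The count misses the vertices that have fewer than $r$ ancestors, but by \eqref{tv} a lower bound is all we need.

\subsection{Related works}\label{related}
There are two established routes to local limits of preferential attachment models. The first uses P\'olya urns. It was introduced in \cite{BBCS}, and \cite{Lo} follows it using the representation of S\'enizergues \cite{Sen}. Garavaglia, Hazra, van der Hofstad and Ray \cite{GHHR} combine the urn with explicit density computations for models with random out-degrees, and find a size-biasing of older neighbours analogous to that in Definition \ref{ppt}. Sly and Yang \cite{SY} use the urn for quantitative couplings at growing radius, when the fitness is constant.

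The second route embeds the tree in a continuous-time branching process, an idea of Athreya and Karlin \cite{AK} that was applied to such trees by Pittel \cite{Pit}. It is taken by Rudas, T\'oth and Valk\'o \cite{RTV} and, with fitness, by Bhamidi \cite{Bha}; see also the survey of Holmgren and Janson \cite{HJ}. These arguments rest on the limit theory of general branching processes, such as Nerman's theorem \cite{Ner}, which gives no rate. Banerjee, Bhamidi and Carmichael \cite{BBC} develop quantitative versions of that theory. Closest to our comparison step is the work of Banerjee, Deka and Olvera-Cravioto \cite{BDO}, who couple the in-component of a vertex directly with a branching process.

We follow the second route, and our ingredients are classical. Passing from families of descendants to neighbourhoods by counting is due to Aldous \cite{Ald}. Lemma \ref{cox} goes back to Kendall \cite{Ken}. Lemma \ref{spine} is a many-to-one formula, in the spirit of the stable pedigree of Nerman and Jagers \cite{NJ} and the size-biased trees of Lyons, Pemantle and Peres \cite{LPP}. A logarithmic time change of the P\'olya point tree, as in Lemma \ref{count}, also appears in \cite[Appendix A]{BBHR}. Our contribution is to combine these into the one-sided bound \eqref{key}, from which the rate follows by two second moment estimates, with no limit theory.

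\subsection{Organisation of the paper}
Section \ref{sembed} sets up the embedding, and Section \ref{slimit} expresses the law of $B_r(\T,0)$ through the branching process. Theorem \ref{main} is proved in Section \ref{sproof}. The moment computations are in Section \ref{ssup}, and Proposition \ref{bias} is proved in Section \ref{sbias}. From now on $C$ denotes a constant that depends only on $X_1,\mu,r,\kappa$ and may change from line to line.

\section{Approximation of the birth times}\label{sembed}
Let every vertex give birth, in continuous time, at a rate equal to its current weight, and give each newborn an independent fitness with law $\pi$. Write $F=(F(t),t\ge0)$ for the growing tree obtained by starting from a single newborn vertex.

Now start the same dynamics from $G_2$ at time $\sigma_2=0$, and let $\sigma_m$ be the birth time of vertex $m$. While there are $m$ vertices the total birth rate is $S_m$, and the parent of the next vertex is chosen according to \eqref{rule}. We may therefore take $G_n$ to be the tree at time $\sigma_n$, and write
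\begin{equation}\label{holding}
 \sigma_{m+1}-\sigma_m=\xi_m/S_m,
\end{equation}
where the $\xi_m$ are i.i.d.\ $\mathrm{Exp}(1)$ variables, independent of the fitness sequence. Since $S_m/m\to\lambda$, we have $\sigma_m\to\infty$ almost surely. For the same reason every $F(t)$ is finite.

Let $G_n^k$ be the subtree of $G_n$ formed by $k$ and its descendants. For $k\ge2$, let $F_k(t)$ be the tree formed by $k$ and its descendants at time $\sigma_k+t$. The birth rates in this family do not depend on the rest of the tree, so the strong Markov property at $\sigma_k$ gives
\begin{equation}\label{family}
 F_k\overset{d}{=}F,\qquad\text{while}\qquad G_n^k=F_k(\sigma_n-\sigma_k)\quad\text{for }2\le k\le n.
\end{equation}
The time $\sigma_n-\sigma_k$ is not independent of $F_k$, but it is almost deterministic, as the next lemma shows. Its proof is in Section \ref{pfclock}.

\begin{lemma}\label{clock}
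Assume that $\E X_2^2\le\kappa^2$. If $t>0$ and $k:=\lceil ne^{-\lambda t}\rceil\ge2$, then
\[
 \E(\sigma_n-\sigma_k-t)^2\le Ce^{\lambda t}/n .
\]
\end{lemma}

\section{The distribution of the limiting neighbourhood}\label{slimit}
Call the parentless vertex of a finite tree $T$ its \emph{founder}. Let $\gen_j(T)$ be the set of vertices at distance $j$ from the founder. For a set $A$ of neighbourhoods, define
\[
 N_j(T):=|\gen_j(T)|,\qquad N_r^A(T):=|\{v\in\gen_r(T):B_r(T,v)\in A\}|\le N_r(T).
\]
We first describe $F(t)$ in terms of Poisson processes.

\begin{lemma}\label{cox}
The tree $F(t)$ can be generated recursively as follows. Draw $X\sim\pi$ and then $Z\sim\mathrm{Gamma}(X,1)$. Given $Z$, take a Poisson process on $(0,t)$ with intensity $Ze^{t-s}ds$. For each of its points $s$, give the founder a child that founds an independent copy of $F(s)$.
\end{lemma}

\begin{proof}
Given that the founder has fitness $x$, the density for it to have exactly $j$ children by time $t$, born at times $u_1<\dots<u_j$, is
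\[
 \prod_{i=0}^{j-1}(x+i)\,\exp\Bigl(-xt-\sum_{i=1}^j(t-u_i)\Bigr)
 =\E\Bigl[e^{-Z(e^t-1)}\prod_{i=1}^jZe^{u_i}\Bigr],\qquad Z\sim\mathrm{Gamma}(x,1).
\]
The right-hand side is the corresponding density for a Poisson process with random intensity $Ze^u du$. Given their birth times, the children start independent copies of $F$. Now put $s=t-u$.
\end{proof}

The variable $Z$ in Lemma \ref{cox} has mean $\mu$. Let $Z^*$ be its size-biased version, so that $\E[Zf(Z)]=\mu\E f(Z^*)$ for all $f\geq0$. Since
\begin{equation}\label{sizebias}
 \frac z\mu\cdot\frac{z^{x-1}e^{-z}}{\Gamma(x)}\,\pi(dx)=\frac{z^xe^{-z}}{\Gamma(x+1)}\,\pi^*(dx),
\end{equation}
$Z^*$ is distributed as the gamma variable of a type L vertex. Define $F^*(t)$ as in Lemma \ref{cox}, but with $Z^*$ in place of $Z$ at the founder only. For $0<t_0<\dots<t_r$, take independent trees $F(t_0),F^*(t_1),\dots,F^*(t_r)$, with founders $v_0,\dots,v_r$, and make $v_i$ the parent of $v_{i-1}$ for $1\le i\le r$. Call the resulting tree $H(t_0,\dots,t_r)$.

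We use the Mecke equation \cite[Chapter 4]{LP}: if $\eta$ is a Poisson process with finite intensity measure $\nu$, and $h\ge0$ is measurable, then
\begin{equation}\label{mecke}
 \E\sum_{z\in\eta}h(z,\eta-\delta_z)=\int\E h(z,\eta)\,\nu(dz).
\end{equation}

\begin{lemma}\label{spine}
For $r\geq0$, $t_r>0$ and any function $g\ge0$ of a finite tree with a marked vertex,
\[
 \E\sum_{v\in\gen_r(F(t_r))}g(F(t_r),v)
 =\int_{0<t_0<\dots<t_r}\mu^re^{t_r-t_0}\,\E g\bigl(H(t_0,\dots,t_r),v_0\bigr)\,dt_0\cdots dt_{r-1}.
\]
\end{lemma}

\begin{proof}
We use induction on $r$. For $r=0$ there is no integral and nothing to prove. Let $r\ge1$. Given $Z$, the points in Lemma \ref{cox}, paired with the trees attached for them, form a Poisson process with intensity $Ze^{t_r-s}ds\,\Prob(F(s)\in dT)$. Split the sum according to the pair whose tree contains $v$, and apply \eqref{mecke} given $Z$. The intensity contributes a factor $Z$, which size-biases the rest of the tree. Hence the left-hand side equals
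\[
 \int_0^{t_r}\mu e^{t_r-s}\,\E\sum_{v\in\gen_{r-1}(F(s))}g\bigl(F^*(t_r)\oplus F(s),v\bigr)\,ds,
\]
where the two trees are independent, and $\oplus$ makes the founder of the first the parent of the founder of the second. Condition on $F^*(t_r)$ and apply the induction hypothesis with $t_{r-1}=s$.
\end{proof}

\begin{lemma}\label{count}
For every set $A$ of neighbourhoods,
\[
 \Prob(B_r(\T,0)\in A)=\int_0^\infty\lambda e^{-\lambda t}\,\E N_r^A(F(t))\,dt .
\]
\end{lemma}

\begin{proof}
For $v\in\T$ put $t_v:=-\mu^{-1}\log a_v$, and write $t_i:=t_{v_i}$ for the root $v_0$ and its ancestors $v_1,v_2,\dots$. By Definition \ref{ppt}, $t_0\sim\mathrm{Exp}(\lambda)$ and the increments $t_i-t_{i-1}\sim\mathrm{Exp}(\mu)$, all independently. So $(t_0,\dots,t_r)$ has density
\[
 \lambda e^{-\lambda t_0}\mu^re^{-\mu(t_r-t_0)}=\lambda e^{-\lambda t_r}\cdot\mu^re^{t_r-t_0},\qquad 0<t_0<\dots<t_r .
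\]
The substitution $y=e^{-\mu s}$ turns \eqref{intensity} into $Z_ve^{t_v-s}ds$ on $(0,t_v)$. Thus type R children are generated by the recursion of Lemma \ref{cox}, with $Z^*$ at the type L vertices by \eqref{sizebias}. Given $t_0,\dots,t_r$, the tree formed by $v_r$ and its descendants is therefore distributed as $H(t_0,\dots,t_r)$, and it contains $B_r(\T,0)$. Now take $g(T,v)=\one[B_r(T,v)\in A]$ in Lemma \ref{spine}, and integrate against $\lambda e^{-\lambda t_r}dt_r$.
\end{proof}

Finally, we record two moments of $F$, which are computed in Section \ref{pfmom}.

\begin{lemma}\label{moments}
\textup{(a)} The expected number of births in $F$ during $(0,t]$ is $\int_0^t\mu e^{\lambda s}ds$.

\textup{(b)} If $\E X_2^2\le\kappa^2$, then $\|N_r(F(t))\|_2\le Ce^{(1+\mu/4)t}$ for all $t>0$.
\end{lemma}

\section{Local weak limit proof}\label{sproof}
\begin{proof}[Proof of Theorem \ref{main}]
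\textbf{Step 1: counting.} If $v\in\gen_r(G_n^k)$, then $B_r(G_n,v)=B_r(G_n^k,v)$, because a path from $v$ can leave $G_n^k$ only through $k$. Each $v$ has at most one $r$-th ancestor $k$. Moreover, $k(t):=\lceil ne^{-\lambda t}\rceil$ is uniform on $\{1,\dots,n\}$ when $t\sim\mathrm{Exp}(\lambda)$. Hence, for any set $A$ of neighbourhoods,
\begin{equation}\label{lower}
 \Prob(B_r(G_n,k_0)\in A)\ge\frac1n\sum_{k=1}^n\E N_r^A(G_n^k)
 =\int_0^\infty\lambda e^{-\lambda t}\,\E N_r^A\bigl(G_n^{k(t)}\bigr)\,dt .
\end{equation}
Write $k=k(t)$. If $k\ge2$, let $D_t$ be the event $\{G_n^k\ne F_k(t)\}$. If $k=1$, let $D_t$ be the whole sample space, and let $F_1$ be any copy of $F$. In both cases
\[
 N_r^A(G_n^k)\ge N_r^A(F_k(t))-N_r(F_k(t))\one[D_t],
\]
since there is equality off $D_t$, and the right-hand side is at most zero on $D_t$. Insert this into \eqref{lower}. By \eqref{family} and Lemma \ref{count}, the first term contributes $\Prob(B_r(\T,0)\in A)$. The second does not depend on $A$, so \eqref{tv} gives
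\begin{equation}\label{key}
 \dtv\bigl(\Law(B_r(G_n,k_0)),\Law(B_r(\T,0))\bigr)\le\int_0^\infty\lambda e^{-\lambda t}\,\E\bigl[N_r(F_{k(t)}(t))\one[D_t]\bigr]dt .
\end{equation}

\textbf{Step 2: bounding the error.} Let $k\ge2$ and $\varepsilon>0$. By \eqref{family}, on $D_t$ either $|\sigma_n-\sigma_k-t|>\varepsilon$, or $F_k$ has a birth in $[t-\varepsilon,t+\varepsilon]$. So Lemma \ref{moments}(a) yields
\begin{equation}\label{window}
 \Prob(D_t)\le\Prob(|\sigma_n-\sigma_k-t|>\varepsilon)+2\varepsilon\mu e^{\lambda(t+\varepsilon)} .
\end{equation}
Taking $\varepsilon=n^{-1/3}$, and using Chebyshev's inequality with Lemma \ref{clock}, we obtain
\[
 \Prob(D_t)\le Cn^{-1/3}e^{\lambda t}.
\]
This also holds when $k=1$, as then $e^{\lambda t}\ge n$. Since $\chi<1$ and $\lambda\chi=\mu$, it follows that
\[
 \Prob(D_t)^{1/2}\le\Prob(D_t)^{\chi/2}\le Cn^{-\chi/6}e^{\mu t/2}.
\]
By the Cauchy--Schwarz inequality and Lemma \ref{moments}(b), the right-hand side of \eqref{key} is at most
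\[
 Cn^{-\chi/6}\int_0^\infty e^{-\lambda t}e^{(1+\mu/4)t}e^{\mu t/2}\,dt
 =Cn^{-\chi/6}\int_0^\infty e^{-\mu t/4}\,dt\le Cn^{-\chi/6}.
\]
The remaining assertions follow because $0<\log\log n\le n^{1/6}$ for $n\ge3$.
\end{proof}

\section{Supplementary proofs for the local weak limit theorem}\label{ssup}
\subsection{Proof of Lemma \ref{clock}}\label{pfclock}
Put $y:=ne^{-\lambda t}\in(k-1,k]$. By \eqref{holding},
\begin{equation}\label{three}
 \sigma_n-\sigma_k-t=\sum_{m=k}^{n-1}\frac{\xi_m-1}{S_m}
 +\sum_{m=k}^{n-1}\frac{\lambda m-S_m}{\lambda mS_m}
 +\frac1\lambda\Bigl(\sum_{m=k}^{n-1}\frac1m-\log\frac ny\Bigr).
\end{equation}
For $m\ge2$ we have $S_m\ge m-1+X_1\ge cm$, where $c:=\min\{1,(1+X_1)/2\}>0$. The terms of the first sum are orthogonal, so its second moment is at most $\sum_{m\ge k}(cm)^{-2}\le C/k$. Next,
\[
 \|S_m-\lambda m\|_2=\Bigl\|X_1-\lambda+\sum_{j=2}^m(X_j-\mu)\Bigr\|_2\le Cm^{1/2},
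\]
so the second sum has $L^2$ norm at most $C\sum_{m\ge k}m^{-3/2}\le Ck^{-1/2}$. The last term is at most $1/(k-1)$ in absolute value, by comparison with an integral. Altogether the second moment is at most $C/k\le Ce^{\lambda t}/n$. \qed

\subsection{Proof of Lemma \ref{moments}}\label{pfmom}
(a) Take $g=1$ in Lemma \ref{spine}, integrate out the intermediate times, and put $s=t-t_0$. This gives
\[
 \E N_j(F(t))=\int_0^t\frac{\mu^js^{j-1}}{(j-1)!}\,e^s\,ds,\qquad j\ge1 .
\]
Summing over $j$ proves (a).

(b) Let $m_j(t):=\|N_j(F(t))\|_2$, so that $m_0=1$, and let $b:=1+\mu/4$. By \eqref{mecke}, a Poisson sum $\sum_{z\in\eta}f(z)$ with $f\geq0$ has second moment $\int f^2d\nu+(\int f\,d\nu)^2$. Applying this given $Z$ in Lemma \ref{cox}, we get
\[
 m_j(t)^2\le\mu\int_0^te^{t-s}m_{j-1}(s)^2\,ds+\E Z^2\,\Bigl(\int_0^te^{t-s}m_{j-1}(s)\,ds\Bigr)^2 .
\]
Here $\E Z^2\le\kappa^2+\mu$. Induction on $j$ now gives $m_j(t)^2\le K^je^{2bt}$, where
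\[
 K:=\frac{\mu}{2b-1}+\frac{\kappa^2+\mu}{(b-1)^2}
\]
depends only on $\mu$ and $\kappa$. \qed

\subsection{Proof of Remark \ref{meanonly}}\label{pfmean}
Only $\mu<\infty$ was used for \eqref{key} and \eqref{window}. Fix $t$ and let $n\to\infty$. The first and last terms of \eqref{three} tend to zero in $L^2$ as before. The middle term tends to zero almost surely, because $S_m/m\to\lambda$ and $\sum_{m=k}^{n-1}1/m$ stays bounded. As $\varepsilon$ is arbitrary in \eqref{window}, we get $\Prob(D_t)\to0$. The variable $N_r(F_{k(t)}(t))$ is integrable and its law does not depend on $n$, so the integrand in \eqref{key} tends to zero. It is dominated by $\lambda e^{-\lambda t}\E N_r(F(t))$, which has integral one by Lemma \ref{count}. Hence the total variation distance tends to zero. \qed

\section{A degree statistic that detects the size-biasing}\label{sbias}
\begin{proof}[Proof of Proposition \ref{bias}]
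The fitness of the type L vertices plays no role in $B_1$, and $\pi^*=\pi$ when $\pi$ is a point mass. This proves the first assertion.

For the second, consider the event that the root has degree one and its neighbour has degree two. It is determined by the undirected $2$-neighbourhood, and it equals $\{\tau_0=\tau_1=0\}$. Let $X$ and $Y$ be the fitness of $v_0$ and $v_1$, so that $Y\sim\pi^*$ in $\T$ and $Y\sim\pi$ in $\T'$. Let $t_0,t_1$ be as in the proof of Lemma \ref{count}. A $\mathrm{Gamma}(x,1)$ variable $Z$ satisfies $\E e^{-Z(e^t-1)}=e^{-xt}$, so in either tree
\[
 \Prob(\tau_0=\tau_1=0)=\E e^{-Xt_0-(Y+1)t_1}=\E h(Y),\qquad
 h(y):=\frac{\mu}{\lambda+y}\,\E\frac{\lambda}{\lambda+1+X+y}.
\]
The function $h$ is bounded and strictly decreasing. Therefore, unless $\pi$ is a point mass,
\[
 \int h\,d\pi^*-\int h\,d\pi=\frac1\mu\int(x-\mu)\bigl(h(x)-h(\mu)\bigr)\,\pi(dx)<0 .\qedhere
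\]
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{Ald} Aldous, D. Asymptotic fringe distributions for general families of random trees. \emph{Ann. Appl. Probab.} 1 (1991), 228--266.
\bibitem{AK} Athreya, K. B. and Karlin, S. Embedding of urn schemes into continuous time Markov branching processes and related limit theorems. \emph{Ann. Math. Statist.} 39 (1968), 1801--1817.
\bibitem{BBC} Banerjee, S., Bhamidi, S. and Carmichael, I. Fluctuation bounds for continuous time branching processes and evolution of growing trees with a change point. arXiv:1808.02439.
\bibitem{BBHR} Banerjee, S., Bhamidi, S., van der Hofstad, R. and Ray, R. Non-equilibrium coagulation processes and subcritical percolation on evolving networks. arXiv:2512.15561.
\bibitem{BDO} Banerjee, S., Deka, P. and Olvera-Cravioto, M. Local weak limits for collapsed branching processes with random out-degrees. arXiv:2302.00562.
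\bibitem{BA} Barab\'asi, A.-L. and Albert, R. Emergence of scaling in random networks. \emph{Science} 286 (1999), 509--512.
\bibitem{BS} Benjamini, I. and Schramm, O. Recurrence of distributional limits of finite planar graphs. \emph{Electron. J. Probab.} 6 (2001), no. 23.
\bibitem{BBCS} Berger, N., Borgs, C., Chayes, J. T. and Saberi, A. Asymptotic behavior and distributional limits of preferential attachment graphs. \emph{Ann. Probab.} 42 (2014), 1--40.
\bibitem{Bha} Bhamidi, S. Universal techniques to analyze preferential attachment trees: global and local analysis. Preprint, 2007.
\bibitem{ER} Erg\"un, G. and Rodgers, G. J. Growing random networks with fitness. \emph{Physica A} 303 (2002), 261--272.
\bibitem{GHHR} Garavaglia, A., Hazra, R. S., van der Hofstad, R. and Ray, R. Universality of the local limit of preferential attachment models. arXiv:2212.05551.
\bibitem{HJ} Holmgren, C. and Janson, S. Fringe trees, Crump--Mode--Jagers branching processes and $m$-ary search trees. \emph{Probab. Surv.} 14 (2017), 53--154.
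\bibitem{Ken} Kendall, D. G. Branching processes since 1873. \emph{J. London Math. Soc.} 41 (1966), 385--406.
\bibitem{LP} Last, G. and Penrose, M. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.
\bibitem{Lo} Lo, T. Y. Y. Weak local limit of preferential attachment random trees with additive fitness. arXiv:2103.00900, March 2021. Journal version: Local weak limit of preferential attachment random trees with additive fitness, \emph{Adv. Appl. Probab.} 56 (2024).
\bibitem{LPP} Lyons, R., Pemantle, R. and Peres, Y. Conceptual proofs of $L\log L$ criteria for mean behavior of branching processes. \emph{Ann. Probab.} 23 (1995), 1125--1138.
\bibitem{Ner} Nerman, O. On the convergence of supercritical general (C-M-J) branching processes. \emph{Z. Wahrsch. Verw. Gebiete} 57 (1981), 365--395.
\bibitem{NJ} Nerman, O. and Jagers, P. The stable doubly infinite pedigree process of supercritical branching populations. \emph{Z. Wahrsch. Verw. Gebiete} 65 (1984), 445--460.
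\bibitem{Pit} Pittel, B. Note on the heights of random recursive trees and random $m$-ary search trees. \emph{Random Structures Algorithms} 5 (1994), 337--347.
\bibitem{RTV} Rudas, A., T\'oth, B. and Valk\'o, B. Random trees and general branching processes. \emph{Random Structures Algorithms} 31 (2007), 186--202.
\bibitem{Sen} S\'enizergues, D. Geometry of weighted recursive and affine preferential attachment trees. \emph{Electron. J. Probab.} 26 (2021), no. 80.
\bibitem{SY} Sly, A. and Yang, S. Cutoff for simple random walk on preferential attachment graphs. arXiv:2611.00717.
\end{thebibliography}

\end{document}
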